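\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

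\title[Conjugate Points and Gneiting's Problem]{Isotropic Positive Definite Functions on Closed Manifolds:\\Conjugate Points and Gneiting's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A radial positive definite function on $\R^d$ with arbitrarily small support can lose positive definiteness when it is evaluated at the geodesic distance of a round sphere of even dimension $d$. We prove that this happens on every closed real-analytic Riemannian manifold with a conjugate point of odd multiplicity, and on every one with nonzero Euler characteristic. We determine exactly when it happens for such manifolds of dimension two or three, and for compact symmetric spaces of rank one. On round even-dimensional spheres we also construct counterexamples that have infinitely many negative Gegenbauer coefficients and are positive definite in a real dimension larger than $d$. For $d=2$ the range of dimensions is optimal.
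\end{abstract}

\maketitle

\section{Introduction}

Compactly supported radial kernels are valued in interpolation and spatial statistics because they lead to sparse matrices. The simplest way to use one on a curved space is to evaluate its profile at the geodesic distance. If the support is very small, the kernel sees an almost Euclidean geometry, and one may hope that positive definiteness survives. This paper shows that the answer depends on the behavior of long geodesics, and through them on topology.

For real $\delta>1$, let $\Phi_\delta$ consist of the functions
\begin{equation}\label{eq:Phi}
 f(t)=\int_0^\infty\Omega_\delta(\rho t)\dd\mu(\rho),\qquad
 \Omega_\delta(s):=c_\delta\int_{-1}^1\cos(su)(1-u^2)^{(\delta-3)/2}\dd u,
\end{equation}
where $\mu$ is a probability measure on $[0,\infty)$ and $\Omega_\delta(0)=1$. These classes decrease as $\delta$ increases. For an integer $d\ge2$, $\Phi_d$ is the class of continuous $f$ with $f(0)=1$ for which $f(|x-y|)$ is positive definite on $\R^d$ \cite{Sch38}. The corresponding class for the geodesic distance on $\Sph^d$ is denoted by $\Psi_d$. We call $f$ \emph{smooth} if its even extension is $C^\infty$, and we call $\max\supp f$ its \emph{support radius}.

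Gneiting \cite{Gneiting} asked whether each $f\in\Phi_d$ supported in $[0,\pi]$ restricts to a member of $\Psi_d$. The odd-dimensional case was treated by Nie and Ma \cite{NieMa}, Lu and Ma \cite{LuMa}, Feng and Ge \cite{FengGe}, and Lu \cite{Lu}. The even-dimensional case was settled by Ge \cite{Ge} and, independently, by Huang and Zhang \cite{HZ}, who also prescribed the support radius exactly. Their results read as follows.

\begin{theorem}[Known results]\label{thm:known}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d$ is odd, $f\in\Phi_d$ and $\supp f\subset[0,\pi]$, then $f|_{[0,\pi]}\in\Psi_d$.
\item If $d$ is even and $0<\theta\le\pi$, some smooth $f\in\Phi_d$ of support radius $\theta$ has a negative Gegenbauer coefficient of degree two on $\Sph^d$.
\end{enumerate}
\end{theorem}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$. We say that $M$ has the \emph{transfer property} if there is $\theta>0$ such that $f(\dist(x,y))$ is positive definite on $M$ for every $f\in\Phi_d$ supported in $[0,\theta]$. Both proofs of Theorem~\ref{thm:known}(b) rest on a Fourier calculation for a single Gegenbauer polynomial, and they leave two questions open.

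\begin{problem}\label{prob}
Does the failure on even-dimensional spheres persist in high degrees, or when $\Phi_d$ is replaced by a smaller class $\Phi_\delta$? Which other closed manifolds have the transfer property?
\end{problem}

Hypotheses that raise the dimension are proposed in \cite[Section~5.2]{Ge}, and the second question is raised for two-point homogeneous spaces in \cite{LuMa}. The closest negative results we know on general manifolds concern the geodesic Gaussian kernel \cite{DMOS,FLH,Li}, which is not compactly supported.

We begin with round spheres.

\begin{theorem}\label{thm:sphere}
For every even $d\ge2$ there is $\delta_d>d$ with the following property. Let $d\le\delta<\delta_d$, let $0<\theta\le\pi$, and let $\mathcal N\subset\N$ be infinite. Then there is a smooth $f\in\Phi_\delta$ of support radius $\theta$ whose Gegenbauer coefficient of degree $n$ on $\Sph^d$ is negative for infinitely many $n\in\mathcal N$. One may take $\delta_2=3$ and $\delta_4=1+2\log_23$.
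\end{theorem}

\begin{remark}
Theorem~\ref{thm:known}(a) and the inclusion $\Psi_{d+1}\subset\Psi_d$ force $\delta_d\le d+1$. Hence $\delta_2=3$ is optimal.
\end{remark}

Our main theorem needs no symmetry.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected real-analytic Riemannian manifold of dimension $d\ge2$. Assume at least one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some geodesic has a conjugate point of odd multiplicity;
\item the Ricci curvature is negative in some direction;
\item the based loop space $\Omega M$ has nonzero homology in some odd degree;
\item the Euler characteristic $\chi(M)$ is nonzero.
\end{enumerate}
Then for every $\theta>0$ there is a smooth $f\in\Phi_d$ of support radius $\theta$, strictly positive definite on $\R^d$, such that $f(\dist(x,y))$ is not positive definite on $M$.
\end{theorem}

\begin{remark}
Antipodal points of the round $\Sph^d$ are conjugate with multiplicity $d-1$, so (i) recovers the failure found in \cite{Ge,HZ}. By (iv), it occurs for \emph{every} analytic metric on $\Sph^{2m}$. The parity of the dimension is not the cause. Every analytic metric on $\Sph^2\times\Sph^3$ fails by (iii), whereas the eight-dimensional group $SU(3)$ has the transfer property (Corollary~\ref{cor:symmetric}).
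\end{remark}

Section~2 introduces the Gegenbauer integrals and the geodesic averages that replace them on a general manifold. Theorems~\ref{thm:sphere} and~\ref{thm:main} are proved in Sections~3 and~4, which are independent of each other and of Theorem~\ref{thm:known}(b). Section~5 gives the classifications in dimensions two and three and in rank one, and treats generic smooth metrics.

Below, ``positive definite'' allows zero eigenvalues, $C$ and $c$ are positive constants that may vary, and $B_R$ is the closed Euclidean ball of radius $R$ about $0$. We write $\wh F(\xi)=\int F(z)e^{-iz\cdot\xi}\dd z$ and identify a radial function with its profile. The Euclidean Laplacian $\Delta$ and the Laplace--Beltrami operator $\Delta_M$ are both nonpositive. The injectivity radius of $M$ is $\iota$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(M)$.

\section{Preliminary results and lemmas}

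\subsection{Gegenbauer integrals}
Let $d$ be even, $\lambda:=(d-1)/2$ and $R_n^\lambda:=C_n^\lambda/C_n^\lambda(1)$. The Gegenbauer coefficient of $f$ of degree $n$ is a positive multiple of
$$
 I_n(f):=\int_0^\pi f(t)R_n^\lambda(\cos t)(\sin t)^{2\lambda}\dd t,
$$
and all these integrals are nonnegative for members of $\Psi_d$ \cite{Sch42}. Put $\beta_k:=(-\lambda)_k/k!$. Then $\sum_k\beta_kz^k=(1-z)^\lambda$ and $\sum_k|\beta_k|<\infty$.

\begin{lemma}\label{lem:cosine}
For $n\ge1$ and continuous $f$,
$$
 I_n(f)=\kappa_n\sum_{k=0}^\infty\beta_k\,q_{n,k}\int_0^\pi f(t)\cos\bigl((n+2k)t\bigr)\dd t,
$$
where $0<\kappa_n\asymp n^{-\lambda}$, $0<q_{n,k}\le2$, and $q_{n,k}\to1$ as $n\to\infty$ for each $k$. In particular, if $f$ is smooth and supported in $[0,\pi]$, then $I_n(f)=O(n^{-p})$ for every $p$.
\end{lemma}

\begin{proof}
By \cite[Eq.~(4.9.22)]{Szego}, for $0<t<\pi$,
$$
 R_n^\lambda(\cos t)(\sin t)^{2\lambda-1}=2\kappa_n\sum_{k=0}^\infty a_k\sin\bigl((n+2k+1)t\bigr),
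$$
where
$$
 a_k:=\frac{(1-\lambda)_k(n+1)_k}{k!\,(n+\lambda+1)_k},\qquad
 \kappa_n:=\frac{2^{1-2\lambda}\Gamma(2\lambda)\,n!}{\Gamma(\lambda)\Gamma(n+\lambda+1)}.
$$
Multiply by $\sin t$ and sum by parts, using $a_k\to0$. The coefficient of $\cos((n+2k)t)$ becomes $\kappa_n(a_k-a_{k-1})=\kappa_n\beta_kq_{n,k}$, where $a_{-1}=0$, $q_{n,0}=1$, and
$$
 q_{n,k}=\frac{(n+2k)(n+1)_{k-1}}{(n+\lambda+1)_k}\le\frac{n+2k}{n+\lambda+k},\qquad k\ge1.
$$
The cosine series converges uniformly and may be integrated termwise. The last assertion follows from the rapid decay of the cosine transform of $f$.
\end{proof}

\subsection{Geodesic averages with a signed Jacobian}
For $X\in T_xM$, let $J(x,X)$ be the determinant of the differential of $\exp_x$ at $X$. Here tangent spaces are identified by parallel transport along $t\mapsto\exp_x(tX)$, and no absolute value is taken.

For a unit vector $\omega$, the positive zeros of $r\mapsto J(x,r\omega)$ are the conjugate points along the geodesic, and \emph{the order of each zero equals its multiplicity}. Indeed, $r^{d-1}J(x,r\omega)=\det Y(r)$, where $Y$ is the matrix of normal Jacobi fields with $Y(0)=0$ and $Y'(0)=I$, and $Y'(r)$ maps $\ker Y(r)$ isomorphically onto the orthogonal complement of the range of $Y(r)$.

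For $v,w\in C^\infty(M)$ and radial $\varphi\in C_c^\infty(\R^d)$, all complex valued, define
\begin{align*}
 T_\varphi v(x)&:=\int_{T_xM}\varphi(|X|)\,v(\exp_xX)\,J(x,X)\dd X,\\
 A_{v,w}(r)&:=\int_M\int_{S_xM}v\bigl(\exp_x(r\omega)\bigr)\overline{w(x)}\,J(x,r\omega)\dd\omega\dd x,\qquad A_v:=A_{v,v},
\end{align*}
where $d\omega$ is the uniform probability measure on the unit sphere $S_xM$. The function $A_{v,w}$ is smooth and even on $\R$, so it defines a smooth radial function on $\R^d$. Polar coordinates give
\begin{equation}\label{eq:pairing}
 \langle T_\varphi v,w\rangle=\int_{\R^d}\varphi(z)A_{v,w}(z)\dd z.
\end{equation}
If the support radius of $\varphi$ is less than $\iota$, then $T_\varphi$ has the smooth symmetric kernel $\varphi(\dist(x,y))$. In particular $A_v$ is real near the origin.

\subsection{A moment condition}
Consider the following condition on $M$, in which no support radius appears:
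\begin{equation}\label{eq:H}
 \begin{gathered}
 \bigl[P(-\Delta)A_v\bigr](0)\ge0\quad\text{for all }v\in C^\infty(M)\\
 \text{and all real polynomials }P\text{ with }P\ge0\text{ on }[0,\infty).
 \end{gathered}\tag{H}
\end{equation}
The next lemma applies a polynomial in $\Delta$ to a bump, a device taken from \cite{Ge,HZ}. It holds for any smooth metric.

\begin{lemma}\label{lem:filter}
If \eqref{eq:H} fails, then the conclusion of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $v$ and $P$ violate \eqref{eq:H}. Take a real radial $\eta\in C_c^\infty(\R^d)$ with support in $B_1$ and integral $1$, and put
$$
 \eta_\eps:=\eps^{-d}\eta(\cdot/\eps),\qquad F_\eps:=P(-\Delta)(\eta_\eps*\eta_\eps).
$$
Then $\supp F_\eps\subset B_{2\eps}$ and $\wh F_\eps(\xi)=P(|\xi|^2)\wh\eta(\eps\xi)^2\ge0$. By \eqref{eq:pairing}, as $\eps\to0$,
$$
 \iint F_\eps(\dist(x,y))v(y)\overline{v(x)}\dd y\dd x
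 =\int_{\R^d}(\eta_\eps*\eta_\eps)\,P(-\Delta)A_v\longrightarrow\bigl[P(-\Delta)A_v\bigr](0)<0.
$$
Fix $\eps$ with $2\eps<\min\{\theta,\iota\}$ for which the double integral is negative. Let $\zeta$ be smooth, radial, positive for $|z|<\theta/2$ and zero elsewhere. For small $c>0$, the double integral remains negative for $F:=F_\eps+c\,\zeta*\zeta$, which has support radius $\theta$. Riemann sums show that $F(\dist(x,y))$ is not positive definite. Since $\wh F\ge0$ and $\wh F>0$ on an open set, $F$ is strictly positive definite on $\R^d$. Take $f:=F/F(0)$.
\end{proof}

\section{A high-frequency construction on round spheres}

Here we prove Theorem~\ref{thm:sphere}. We translate a fixed spectral density to frequency $n$. As $n\to\infty$, the coefficient of degree $n$ is governed by the pairing of that density with
$$
 S_\gamma(\sigma):=\sum_{0\le k<\sigma/2}\beta_k(\sigma-2k)^{\gamma-1},\qquad\sigma>0,\qquad\gamma:=\frac{\delta-1}2\ge\lambda.
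$$
Up to scaling, $S_\lambda$ is a fractional B-spline in the sense of Unser and Blu \cite{UB}.

\subsection{Negativity of the limiting profile}
Call $\gamma\ge\lambda$ \emph{admissible} if $S_\gamma<0$ on some nonempty open interval.

\begin{lemma}\label{lem:admissible}
Every $\gamma\ge\lambda$ sufficiently close to $\lambda$ is admissible. For $d=2$ every $\gamma\in[\frac12,1)$ is admissible, and for $d=4$ every $\gamma\in[\frac32,\log_23)$ is admissible.
\end{lemma}

\begin{proof}
For $\operatorname{Re}z>0$, termwise integration gives
$$
 \int_0^\infty S_\lambda(\sigma)e^{-z\sigma}\dd\sigma=\Gamma(\lambda)z^{-\lambda}(1-e^{-2z})^\lambda.
$$
The right side extends holomorphically across $0$. It does not extend across $i\pi$, because $\lambda$ is not an integer. Suppose that $S_\lambda\ge0$ almost everywhere. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a nonnegative function is a singular point \cite[Chapter~II, \S5]{Widder}. The integral would then converge in a half-plane containing $i\pi$, a contradiction. Hence $S_\lambda(\sigma_0)<0$ at some $\sigma_0$ that is not an even integer. The first assertion follows because $S_\gamma(\sigma)$ is jointly continuous near $(\lambda,\sigma_0)$.

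For $d=2$ and $2<\sigma<4$ we have $S_\gamma(\sigma)=\sigma^{\gamma-1}-\frac12(\sigma-2)^{\gamma-1}$, which tends to $-\infty$ as $\sigma\downarrow2$ if $\gamma<1$. For $d=4$ the function $S_\gamma$ is continuous, and $S_\gamma(4)=2^{\gamma-1}(2^{\gamma-1}-\frac32)<0$ if $\gamma<\log_23$.
\end{proof}

\begin{lemma}\label{lem:density}
If $\gamma$ is admissible and $\theta>0$, there is a Schwartz function $g\ge0$ on $\R$ with $\supp\wh g\subset[-\theta/2,\theta/2]$ and $\int_0^\infty gS_\gamma<0$.
\end{lemma}

\begin{proof}
The measure $dm:=|S_\gamma|\dd\sigma$ on $(0,\infty)$ integrates $(1+\sigma)^{-p}$ for $p>\gamma$. We claim that the functions $h$ with $\wh h\in C_c^\infty(-\theta/4,\theta/4)$ are dense in $L^2(m)$. Let $q$ be orthogonal to all of them. Then $\bar q|S_\gamma|$ is a tempered distribution supported in $[0,\infty)$ whose Fourier transform vanishes on an interval. That transform is the boundary value of a holomorphic function in a half-plane, so it vanishes identically. Thus $q=0$ in $L^2(m)$.

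The form $h\mapsto\int_0^\infty|h|^2S_\gamma$ is continuous on $L^2(m)$ and negative at the indicator function of some bounded interval. It is therefore negative at one of the functions $h$ above, and we take $g:=|h|^2$.
\end{proof}

\subsection{One negative coefficient of large degree}
Fix an admissible $\gamma$, put $\delta=2\gamma+1$, let $0<\theta\le\pi$, and take $g$ from Lemma~\ref{lem:density}. Define
$$
 G_n(\rho):=g(\rho-n)+g(-\rho-n),\qquad
 f_n(t):=\int_0^\infty\Omega_\delta(\rho t)G_n(\rho)\rho^{2\gamma}\dd\rho.
$$

\begin{lemma}\label{lem:fn}
The function $f_n$ is a positive multiple of a smooth member of $\Phi_\delta$ of support radius at most $\theta/2$, and $\|f_n\|_{C^j}\le C_jn^{2\gamma+j}$ for every $j$. There is $c_0>0$ such that $I_n(f_n)\le-c_0$ for all large $n$.
\end{lemma}

\begin{proof}
We have $G_n\ge0$, and every derivative of $\Omega_\delta$ is bounded by $1$. This gives membership, smoothness and the $C^j$ bound. By \eqref{eq:Phi} and Fubini's theorem, $f_n(t)=c_\delta\int_\R u_n(s)\cos(st)\dd s$, where
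$$
 u_n(s):=\int_{|s|}^\infty G_n(\rho)(\rho^2-s^2)^{\gamma-1}\rho\dd\rho
 =\int_0^\infty G_n\bigl(\sqrt{s^2+w^2}\bigr)w^{2\gamma-1}\dd w.
$$
The function $G_n$ is even and entire of exponential type at most $\theta/2$, and hence so is $s\mapsto G_n(\sqrt{s^2+w^2})$ for each $w$. Applying the Paley--Wiener theorem and integrating in $w$, we find that $f_n(t)=0$ for $t>\theta/2$. Fourier inversion now gives $\int_0^\pi f_n(t)\cos(st)\dd t=\pi c_\delta u_n(s)$.

With $\rho=n+\sigma$,
$$
 \frac{u_n(n+2k)}{2^{\gamma-1}n^\gamma}
 =\int_{2k}^\infty G_n(n+\sigma)(\sigma-2k)^{\gamma-1}
 \Bigl(1+\frac{\sigma+2k}{2n}\Bigr)^{\gamma-1}\Bigl(1+\frac\sigma n\Bigr)\dd\sigma.
$$
The product of the last two factors is at most $(1+\sigma)^{\gamma+1}$. Also $G_n(n+\sigma)\le C_p(1+\sigma)^{-p}$ for every $p$, uniformly in $n$. The integral is thus bounded uniformly in $n$ and $k$, and it tends to $\int_{2k}^\infty g(\sigma)(\sigma-2k)^{\gamma-1}\dd\sigma$. By Lemma~\ref{lem:cosine} and dominated convergence,
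$$
 \frac{I_n(f_n)}{\kappa_nn^\gamma}\longrightarrow2^{\gamma-1}\pi c_\delta\int_0^\infty gS_\gamma<0.
$$
Finally, $\kappa_nn^\gamma\asymp n^{\gamma-\lambda}\ge1$.
\end{proof}

\subsection{Summation and completion}
\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Lemma~\ref{lem:admissible}, it is enough to treat $\delta=2\gamma+1$ with $\gamma$ admissible. Let $F_0\in\Phi_\delta$ be smooth with support radius $\theta$; for instance, normalize the function $\zeta*\zeta$ from Lemma~\ref{lem:filter}, formed in an integer dimension at least $\delta$. Put $\eps_0:=1$. We choose $n_1<n_2<\cdots$ in $\mathcal N$ and set
$$
 \eps_j:=n_j^{-2\gamma-j-1},\qquad F_j:=F_{j-1}+\eps_jf_{n_j}.
$$
By Lemmas~\ref{lem:cosine} and~\ref{lem:fn}, we may take $n_j$ so large that
$$
 I_{n_j}(f_{n_j})\le-c_0,\qquad
 |I_{n_j}(F_{j-1})|\le\frac{c_0\eps_j}3,\qquad
 \|\eps_jf_{n_j}\|_{C^j}\le2^{-j}\,\frac{c_0\eps_{j-1}}{3\pi}.
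$$
Then $F_j$ converges with all derivatives to a smooth $F$. We have $F/F(0)\in\Phi_\delta$, because the representing measures are positive and have summable masses. Since $F=F_0$ on $(\theta/2,\infty)$, the support radius is $\theta$. As $(\eps_j)$ decreases and $|I_n(h)|\le\pi\sup|h|$,
$$
 I_{n_j}(F)\le\frac{c_0\eps_j}3-c_0\eps_j+\frac{c_0\eps_j}3<0,\qquad j\ge1.
$$
Take $f:=F/F(0)$.
\end{proof}

\begin{remark}
The difference $F-F_0$ can be made uniformly as small as we wish. For $\delta=d$ we may take $F_0$ from Theorem~\ref{thm:known}(b) and keep the coefficient of degree two negative as well.
\end{remark}

\section{The obstruction on analytic manifolds}

In view of Lemma~\ref{lem:filter}, Theorem~\ref{thm:main} amounts to showing that \eqref{eq:H} excludes (i)--(iv). \emph{Throughout this section, $M$ is real analytic and satisfies \eqref{eq:H}.}

Subsection~\ref{sub:cont} extends positivity from the origin to geodesics of all lengths. Subsection~\ref{sub:upper} deduces an $L^2$ bound for a wave issuing from a point. Subsection~\ref{sub:lower} shows that such a wave violates the bound when it passes through a conjugate point of odd multiplicity. Curvature and topology are treated in Subsection~\ref{sub:end}.

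\subsection{Continuation to all radii}\label{sub:cont}
Let $(e_k)$ be a real orthonormal basis of eigenfunctions of $\Delta_M$, and let $\E$ be its complex linear span. The members of $\E$ are real analytic, and $\E$ is dense in $C^\infty(M)$. The first part of the next lemma is the classical continuation argument for analytic characteristic functions. The second is a form of Kadison's Schwarz inequality \cite{Kadison}.

\begin{lemma}\label{lem:measure}
For $v,w\in\E$ there is a unique complex measure $\mu_{v,w}$ on $[0,\infty)$ such that
\begin{equation}\label{eq:rep}
 A_{v,w}(r)=\int_0^\infty\Omega_d(\rho r)\dd\mu_{v,w}(\rho)\qquad\text{for all }r\in\R.
\end{equation}
It has finite moments, and $\mu_v:=\mu_{v,v}$ is positive with mass $\|v\|^2$. For continuous $h$ of polynomial growth,
\begin{equation}\label{eq:CS}
 \Bigl|\int h\dd\mu_{v,w}\Bigr|^2\le\|w\|^2\int|h|^2\dd\mu_v.
\end{equation}
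\end{lemma}

\begin{proof}
The integrand defining $A_v$ is jointly analytic in $(r,x,\omega)$, and the unit tangent bundle is compact. Hence $A_v$ is analytic on all of $\R$. Put $m_k:=[(-\Delta)^kA_v](0)$. Condition \eqref{eq:H} is the solvability condition of the Stieltjes moment problem, so $m_k=\int\rho^{2k}\dd\mu_v$ for some positive measure $\mu_v$.

Since $\Delta^k|z|^{2k}=4^kk!\,(d/2)_k$, analyticity at $0$ gives $m_k\le C^{k+1}(2k)!$. Thus $\int e^{\eps\rho}\dd\mu_v<\infty$ for some $\eps>0$. As $|\Omega_d(s)|\le e^{|\operatorname{Im}s|}$, the function $\int\Omega_d(\rho r)\dd\mu_v(\rho)$ is even and holomorphic in a strip around $\R$. It has the same Taylor series at $0$ as $A_v$, because $-\Delta\,\Omega_d(\rho|z|)=\rho^2\Omega_d(\rho|z|)$. The two functions therefore agree on $\R$. The mass of $\mu_v$ is $A_v(0)=\|v\|^2$.

Polarization gives \eqref{eq:rep} for all $v,w$. By injectivity of the Fourier transform, $\mu_{v,w}$ is unique, and hence sesquilinear in $(v,w)$. Consequently $|\mu_{v,w}(E)|^2\le\mu_v(E)\mu_w(E)$ for every Borel set $E$. The Cauchy--Schwarz inequality now yields \eqref{eq:CS} for simple functions, and the general case follows by approximation.
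\end{proof}

By \eqref{eq:pairing} and \eqref{eq:rep}, $\langle T_\varphi v,w\rangle=\int\wh\varphi\dd\mu_{v,w}$. Taking the supremum over $w$ in \eqref{eq:CS}, we obtain, for radial $\varphi,\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:domination}
 |\wh\varphi|^2\le\wh\psi\quad\Longrightarrow\quad
 \|T_\varphi v\|^2\le\langle T_\psi v,v\rangle\quad\text{for all }v\in\E.
\end{equation}
We shall use this with $\varphi$ supported at a conjugate distance and $\psi$ supported near $0$.

\subsection{An upper bound for outgoing waves}\label{sub:upper}
We first need a local estimate. Its proof uses the scaling familiar from Gaussian beams.

\begin{lemma}\label{lem:plane}
Let $y\in\R^d$ be normal coordinates centered at $x\in M$. For every integer $k\ge0$,
$$
 \Bigl|\bigl[(\Delta_M+|\xi|^2)^ke^{i\xi\cdot y}\bigr]_{y=0}\Bigr|\le C_k(1+|\xi|)^k,
$$
uniformly in $x$ and $\xi\in\R^d$.
\end{lemma}

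\begin{proof}
We may assume $\rho:=|\xi|\ge1$. Rotate the coordinates so that $y=(t,z)\in\R\times\R^{d-1}$ and $\xi\cdot y=\rho t$. Gauss's lemma gives
$$
 g^{11}t+\sum_{b\ge2}g^{1b}z_b=t,\qquad g^{1b}(t,0)=0\quad(b\ge2).
$$
Hence $t(1-g^{11})=O(|z|^2)$. So $1-g^{11}$ and its first $z$-derivatives vanish at $(t,0)$ for $t\ne0$, and by continuity for $t=0$. Conjugating $\rho^{-1}(\Delta_M+\rho^2)$ by $e^{i\rho t}$ gives the operator
$$
 \mathcal L_\rho=\rho(1-g^{11})+2ig^{11}\partial_t+2i\sum_{b\ge2}g^{1b}\partial_{z_b}+i(\Delta_Mt)+\rho^{-1}\Delta_M.
$$
Substitute $z=\rho^{-1/2}w$. On $\{z=0\}$, the function $1-g^{11}$ vanishes to second order and $g^{1b}$, $b\ge2$, to first order. Therefore the coefficients of $\mathcal L_\rho$ in the variables $(t,w)$ are bounded with all derivatives on a fixed neighborhood of $0$, uniformly in $\rho\ge1$. The bounds are also uniform in $x$ and in the frame, by compactness. Thus $|(\mathcal L_\rho^k1)(0)|\le C_k$, which is the assertion.
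\end{proof}

Fix a real $b\in C_c^\infty(0,\infty)$. For integers $N\ge1$, put
$$
 \varphi_N(z):=e^{iN|z|}b(|z|),\qquad
 Q_N:=\Bigl(\frac{\Delta_M+N^2}N\Bigr)^d,\qquad
 E_N(x):=\sum_k\bigl|T_{\varphi_N}Q_Ne_k(x)\bigr|^2.
$$

\begin{lemma}\label{lem:upper}
We have $\sup_N\int_ME_N(x)\dd x<\infty$.
\end{lemma}

\begin{proof}
Write $\tau(\xi):=1+\bigl||\xi|-N\bigr|$. All constants below are independent of $N$.

\smallskip
\noindent\emph{Step 1: Frequency localization.}
For every $p$,
\begin{equation}\label{eq:phi-hat}
 |\wh\varphi_N(\xi)|\le C_pN^{-(d-1)/2}\tau(\xi)^{-p}.
\end{equation}
To see this, write $\wh\varphi_N(\rho)=c\int e^{iNr}\Omega_d(\rho r)b(r)r^{d-1}\dd r$. For $\rho\le N/2$, insert the integral for $\Omega_d$ from \eqref{eq:Phi}. The resulting frequencies $N\pm\rho u$ are at least $N/2$, so integration by parts gives $O(N^{-p})$ for all $p$. For $\rho\ge N/2$, use the standard decomposition $\Omega_d(s)=s^{-(d-1)/2}\sum_\pm e^{\pm is}a_\pm(s)$, in which $|a_\pm^{(j)}(s)|\le C_js^{-j}$ for $s$ bounded away from $0$, and integrate by parts again.

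\smallskip
\noindent\emph{Step 2: A majorant with small support.}
Choose a real radial $\eta\in C_c^\infty(\R^d)$ supported in $B_{\iota/4}$ with $\int_{B_1}\wh\eta^{\,2}=1$. Define $\psi_N$ by
$$
 W_N(\xi):=\sup_{|\xi'-\xi|\le1}|\wh\varphi_N(\xi')|^2,\qquad\wh\psi_N:=W_N*\wh\eta^{\,2}.
$$
Then $\wh\psi_N\ge|\wh\varphi_N|^2$. Since $W_N$ is radial and rapidly decreasing, $\psi_N$ is the product of $\eta*\eta$ and a smooth radial function. In particular it is supported in $B_{\iota/2}$. From \eqref{eq:phi-hat} and $\tau(\xi+\xi')\le\tau(\xi)(1+|\xi'|)$ we get
\begin{equation}\label{eq:psi-hat}
 \int_{\R^d}\wh\psi_N\,\tau^{4d}\le C\int_{\R^d}W_N\,\tau^{4d}
 \le CN^{1-d}\int_{\R^d}\tau^{-d-1}\le C.
\end{equation}

\smallskip
\noindent\emph{Step 3: The trace.}
Each $Q_Ne_k$ is a real multiple of $e_k$. The operator $T_{\psi_N}Q_N^2$ has a smooth kernel, so its trace is the integral of that kernel over the diagonal. By \eqref{eq:domination},
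$$
 \int_ME_N\le\sum_k\langle T_{\psi_N}Q_N^2e_k,e_k\rangle
 =\int_M\bigl[Q_N^2\,\psi_N(\dist(x,\cdot))\bigr](x)\dd x.
$$
In normal coordinates at $x$, the last integrand is
$$
 (2\pi)^{-d}\int_{\R^d}\wh\psi_N(\xi)\bigl[Q_N^2e^{i\xi\cdot y}\bigr]_{y=0}\dd\xi.
$$
Write $\Delta_M+N^2=(\Delta_M+|\xi|^2)+(N^2-|\xi|^2)$ and expand $Q_N^2$ binomially. Both $1+|\xi|$ and $|N^2-|\xi|^2|$ are at most $3N\tau^2$. By Lemma~\ref{lem:plane}, the bracket is therefore $O(\tau^{4d})$, and \eqref{eq:psi-hat} finishes the proof.
\end{proof}

\subsection{Blow-up at a conjugate point of odd multiplicity}\label{sub:lower}

\begin{theorem}\label{thm:even}
If $M$ is real analytic and satisfies \eqref{eq:H}, then all conjugate points have even multiplicity. Consequently $J\ge0$ on $TM$.
\end{theorem}

\begin{proof}
Suppose not. Then $r\mapsto J(x_0,r\omega_0)$ changes sign for some unit vector $\omega_0$ at some point $x_0$. Choose $0<r_1<r_2$ with $r_2-r_1<\iota/2$ such that
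\begin{equation}\label{eq:signchange}
 J(x,r_1\omega)\,J(x,r_2\omega)<0
\end{equation}
for $(x,\omega)=(x_0,\omega_0)$, and hence for all nearby $(x,\omega)$. Let $b=1$ on $[r_1,r_2]$, with $\supp b$ inside an open interval $I\subset(0,\infty)$ of length less than $\iota$. We show that $E_N(x)\to\infty$ for every $x$ near $x_0$. By Fatou's lemma this contradicts Lemma~\ref{lem:upper}.

\smallskip
\noindent\emph{Step 1: The kernel as a sum over geodesics.}
Fix such an $x$. By the area formula, $T_{\varphi_N}v(x)=\int_MK_Nv$, where $K_N\in L^1(M)$ is given almost everywhere by
$$
 K_N(y)=\sum_{\exp_xX=y}\sgn J(x,X)\,e^{iN|X|}b(|X|).
$$
By Parseval's identity, $E_N(x)$ is the squared $L^2$ norm of the distribution $Q_NK_N$, possibly infinite.

The critical values of $\exp_x$ on the ball $\{|X|\le\sup I\}$ form a compact null set, by Sard's theorem. Let $U$ be its complement. Near each point of $U$,
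$$
 K_N=\sum_j\pm\,e^{iN\ell_j}b(\ell_j),\qquad\ell_j:=|X_j|\in I,
$$
where the $X_j$ are finitely many smooth local inverses of $\exp_x$ with disjoint ranges. By Gauss's lemma, $\nabla\ell_j(y)$ is the final unit velocity of the $j$th geodesic. These gradients are pairwise distinct. Otherwise one geodesic, followed backwards from $y$, would reach $x$ at two different times in $I$, which is impossible because $|I|<\iota$.

\smallskip
\noindent\emph{Step 2: The limit $N\to\infty$.}
If $|\nabla\ell|=1$, then
$$
 (\Delta_M+N^2)(e^{iN\ell}a)=e^{iN\ell}(2iN\,Da+\Delta_Ma),\qquad
 Da:=\nabla\ell\cdot\nabla a+\tfrac12(\Delta_M\ell)\,a.
$$
Use polar coordinates $X=r\omega$ on each sheet, and put $\cJ(r,\omega):=r^{d-1}|J(x,r\omega)|$. Then $\nabla\ell=\partial_r$ and $\Delta_M\ell=\partial_r\log\cJ$, so that $Da=\cJ^{-1/2}\partial_r(\cJ^{1/2}a)$. Locally uniformly on $U$,
$$
 Q_NK_N=(2i)^d\sum_j\pm\,e^{iN\ell_j}\,(D^db)(X_j)+O(N^{-1}).
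$$
Integrate the squared modulus against a cutoff $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$, using a partition of unity. The cross terms tend to zero, because their phases have no critical points. Now let $\zeta$ increase to $1$ on $U$ and use the area formula again. This gives
\begin{equation}\label{eq:liminf}
 \liminf_{N\to\infty}E_N(x)\ge c\iint_{\{\cJ>0\}}|D^db|^2\cJ\dd r\dd\omega
 =c\iint_{\{\cJ>0\}}\bigl|\partial_r^d(\cJ^{1/2}b)\bigr|^2\dd r\dd\omega.
\end{equation}

\smallskip
\noindent\emph{Step 3: Divergence.}
By \eqref{eq:signchange}, for each $\omega$ in a nonempty open set the function $r\mapsto J(x,r\omega)$ has a zero $r_*\in(r_1,r_2)$ of odd order $k\le d-1$. Near $r_*$ we have $\cJ^{1/2}b=|r-r_*|^{k/2}a(r)$ with $a$ smooth and positive. Since $k/2$ is not an integer,
$$
 \bigl|\partial_r^d(\cJ^{1/2}b)\bigr|^2\asymp|r-r_*|^{k-2d}\qquad(r\to r_*),
$$
which is not integrable. The right side of \eqref{eq:liminf} is thus infinite.
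\end{proof}

\subsection{Curvature, topology and completion}\label{sub:end}

\begin{lemma}\label{lem:ricci}
If $M$ is real analytic and satisfies \eqref{eq:H}, then $\Ric\ge0$.
\end{lemma}

\begin{proof}
Define differential operators by
$$
 L_kv(x):=\bigl[(-\Delta_X)^k\bigl(v(\exp_xX)J(x,X)\bigr)\bigr]_{X=0}.
$$
For $v,w\in\E$ we have $\langle L_kv,w\rangle=[(-\Delta)^kA_{v,w}](0)=\int\rho^{2k}\dd\mu_{v,w}$. Thus $L_k$ is symmetric, and \eqref{eq:CS} with $h=\rho^2$ gives $\|L_1v\|^2\le\langle L_2v,v\rangle$. By density, $L_2-L_1^2\ge0$ on $C^\infty(M)$.

In normal coordinates, with summation over repeated indices, we have $\Delta_M=g^{ab}\partial_a\partial_b+h^a\partial_a$ and the standard expansions
\begin{gather*}
 J=1-\tfrac16\Ric_{ab}X^aX^b+O(|X|^3),\qquad h^a=-\tfrac23\Ric_{ab}X^b+O(|X|^2),\\
 g^{ab}=\delta^{ab}+O(|X|^2),\qquad\Delta g^{ab}(0)=\tfrac23\Ric_{ab}.
\end{gather*}
Hence $L_1=-\Delta_M+\frac13\Scal$. At the origin, modulo terms of order at most one in $v$,
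\begin{align*}
 L_1^2v&\equiv\Delta^2v-\tfrac23\Ric_{ab}\partial_a\partial_bv-\tfrac23\Scal\Delta v,\\
 L_2v&\equiv\Delta^2v-\tfrac43\Ric_{ab}\partial_a\partial_bv-\tfrac23\Scal\Delta v.
\end{align*}
So the nonnegative operator $L_2-L_1^2$ has order at most two, and its second-order symbol $\frac23\Ric(\xi,\xi)$ must be nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:H}. Theorem~\ref{thm:even} excludes (i), and Lemma~\ref{lem:ricci} excludes (ii).

By the Morse index theorem, every geodesic segment has even index. The space $\Omega M$ is homotopy equivalent to a CW complex with one cell of dimension $k$ for each geodesic of index $k$ between two fixed nonconjugate points \cite[Theorems~15.1 and~17.3]{Milnor}. All cells have even dimension, which excludes (iii).

It remains to prove that $\chi(M)=0$. Suppose first that $\pi_1(M)$ is infinite. Since $\Ric\ge0$, the Cheeger--Gromoll theorem \cite{CG} shows that a finite-index subgroup of $\pi_1(M)$ maps onto $\mathbb Z$. A finite cover of $M$ therefore carries a nonzero harmonic one-form. By Bochner's formula this form is parallel, so it has no zeros and $\chi(M)=0$.

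Now let $\pi_1(M)$ be finite, and let $\wt M$ be the universal cover. Taking $v=1$ in \eqref{eq:rep} gives $A_1(r)\le A_1(0)$. That is, the mean of $J(x,r\omega)$ over the unit tangent bundle is at most $1$ for every $r$, and the same holds on $\wt M$. Let $n_R(x,y)$ count the geodesics of length at most $R$ from $x$ to $y$ in $\wt M$. Since $J\ge0$, the area formula gives
$$
 \int_{\wt M}\int_{\wt M}n_R(x,y)\dd y\dd x=\int_{\wt M}\int_{|X|\le R}J(x,X)\dd X\dd x\le CR^d.
$$
By a theorem of Gromov \cite{Gromov} (see also \cite[Chapter~5]{Paternain}), a closed simply connected manifold has a constant $C'$ such that $\sum_{i\le k}\dim H_i(\Omega\wt M;\Q)\le n_{C'k}(x,y)$ for all $k\ge1$ and all nonconjugate $x,y$. Integrating over $x$ and $y$, we see that this sum is $O(k^d)$.

The algebra $H^*(\Omega\wt M;\Q)$ is free graded commutative. Its generators correspond to those of the minimal model of $\wt M$, with degrees lowered by one \cite[\S\S15--16]{FHT}. It vanishes in odd degrees, so it is a polynomial algebra, and the growth bound allows at most $d$ generators. The minimal model is therefore an exterior algebra on finitely many generators of odd degree. There is at least one generator, since $H^d(\wt M;\Q)\ne0$. Such an algebra is finite dimensional with Euler characteristic zero. Hence $\chi(\wt M)=0$ and $\chi(M)=0$, which excludes (iv).

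Each of (i)--(iv) thus forces \eqref{eq:H} to fail, and Lemma~\ref{lem:filter} applies.
\end{proof}

\section{Consequences}

We now combine Theorem~\ref{thm:main} with positive results. Note first that the transfer property passes from $M'$ to $M=M'/\Gamma$ when $\Gamma$ is a finite group of isometries acting freely. Indeed, if the support radius of $f$ is less than the injectivity radius of $M$, then
$$
 f\bigl(\dist_M(\Gamma x,\Gamma y)\bigr)=\frac1{|\Gamma|}\sum_{\alpha,\alpha'\in\Gamma}f\bigl(\dist_{M'}(\alpha x,\alpha'y)\bigr).
$$

\subsection{Dimensions two and three}

\begin{corollary}\label{cor:low}
A closed connected real-analytic Riemannian surface has the transfer property if and only if it is flat. A closed connected real-analytic Riemannian three-manifold has it if and only if its sectional curvature is constant and nonnegative.
\end{corollary}

\begin{proof}
On a flat torus, the Fourier coefficients of a kernel with small support are samples of its Euclidean Fourier transform, so the transfer property holds. It holds on $\Sph^3$ by Theorem~\ref{thm:known}(a). Up to scaling, every manifold in the statement is a finite quotient of one of these.

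Conversely, let $M$ have the transfer property. By Theorem~\ref{thm:main}, $\Ric\ge0$, $\chi(M)=0$, and all conjugate points have even multiplicity. For $d=2$, the Gauss--Bonnet theorem shows that $M$ is flat.

Let $d=3$. A closed manifold without conjugate points has nonpositive total scalar curvature, with equality only if it is flat \cite{Green}. So we may assume that conjugate points exist. Each has multiplicity two, and all normal Jacobi fields that vanish initially vanish there. Let $r_0$ be the least conjugate distance, attained at $(x_0,\omega_0)$. By lower semicontinuity of the index, nearby geodesics have a conjugate point at a distance $\ell(x,\omega)$ close to $r_0$. This distance is a simple zero of $\partial_rJ(x,r\omega)$, so $\ell$ is analytic.

Fix $x$ near $x_0$, put $e(\omega):=\exp_x(\ell\omega)$, and let $\nu(\omega)$ be the final unit velocity. The vanishing of the Jacobi fields gives $de=\nu\,d_\omega\ell$. If $d_\omega\ell\ne0$ somewhere, then locally $e=c\circ\ell$ and $\nu=c'\circ\ell$ for a curve $c$. Distinct directions on a level curve of $\ell$ would then give geodesics with the same length, endpoint and final velocity, which is impossible. Hence $\ell=\ell(x)$, and $\exp_x(\ell(x)\omega)=\sigma(x)$ is independent of $\omega$ near $\omega_0$. By analyticity this holds for all $\omega\in S_xM$.

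The map $\nu:S_xM\to S_{\sigma(x)}M$ is continuous and injective, hence a homeomorphism. The first variation formula reads
$$
 \omega+\nabla\ell(x)=(d\sigma_x)^{\mathsf T}\nu(\omega),\qquad\omega\in S_xM.
$$
The right side ranges over a set symmetric about $0$, so $\nabla\ell=0$. Thus $J(x,r_0\omega)=0$ on an open subset of the unit tangent bundle, and by analyticity everywhere.

On the universal cover $\wt M$, every geodesic now has its first conjugate point at distance $r_0$, with multiplicity two. So $\exp_x$ is constant on $\partial B_{r_0}$ and induces a map $B_{r_0}/\partial B_{r_0}\to\wt M$. This map is a local homeomorphism; at the collapsed point, use $\exp_x((r_0-s)\omega)=\exp_{\sigma(x)}(-s\nu(\omega))$. It is therefore a covering, and hence a homeomorphism. Minimizing geodesics have length at most $r_0$, so it follows that every geodesic minimizes up to $r_0$ and that each cut locus is a single point. Thus $\wt M$ is a wiedersehen manifold. By the theorem of Berger, Kazdan and Yang \cite[Appendices~D and~E]{Besse}, \cite{Yang}, it is a round sphere.
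\end{proof}

\subsection{Symmetric spaces}

\begin{corollary}\label{cor:symmetric}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A symmetric space of compact type with a restricted root of odd multiplicity does not have the transfer property.
\item A compact rank-one symmetric space of dimension $d\ge2$ has the transfer property if and only if it is a sphere or a real projective space with $d$ odd.
\item A compact connected Lie group with a bi-invariant metric has the transfer property.
\end{enumerate}
\end{corollary}

\begin{proof}
Symmetric spaces are analytic. For a unit vector $H$ in the positive Weyl chamber,
$$
 J(x,rH)=\prod_{\alpha>0}\Bigl(\frac{\sin(r\alpha(H))}{r\alpha(H)}\Bigr)^{m_\alpha},
$$
where $m_\alpha$ is the multiplicity of the restricted root $\alpha$ \cite{Helgason}. In (a), choose $\alpha>0$ with $m_\alpha$ odd and $m_{2\alpha}$ even, possibly zero. For generic $H$, the zero at $r=\pi/\alpha(H)$ has the odd order $m_\alpha+m_{2\alpha}$, so Theorem~\ref{thm:main} applies.

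Spheres and real projective spaces have one positive root, of multiplicity $d-1$. The complex, quaternionic and octonionic projective spaces have a root of multiplicity $1$, $3$ and $7$, respectively. Hence (b) follows from (a), Theorem~\ref{thm:known}(a) and passage to quotients.

Part (c) is an instance of the wrapping principle of Dooley and Wildberger \cite{DW}. On a compact group $G$ we have $J(e,X)=j(X)^2$ with $j$ analytic and $j(0)=1$. By Kirillov's character formula \cite{Kirillov}, $j(X)\chi_\pi(\exp X)$ is the Fourier transform of a finite positive measure for each irreducible character $\chi_\pi$, including the trivial one. For $f\in\Phi_d$ with support radius less than $\iota$, it follows that
$$
 \int_Gf(\dist(e,y))\chi_\pi(y)\dd y=\int_{T_eG}f(|X|)\,j(X)\cdot j(X)\chi_\pi(\exp X)\dd X\ge0,
$$
because the last integrand is an integrable positive definite function. A continuous central function with nonnegative character coefficients is positive definite.
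\end{proof}

\subsection{Smooth metrics}

\begin{corollary}\label{cor:generic}
Let $M$ be a closed connected smooth manifold satisfying \textup{(iii)} or \textup{(iv)} of Theorem~\ref{thm:main}, for example $M=\Sph^{2m}$. Then the conclusion of that theorem holds for an open dense set of Riemannian metrics in the $C^\infty$ topology.
\end{corollary}

\begin{proof}
For fixed $v$ and $P$, the number $[P(-\Delta)A_v](0)$ depends continuously on finitely many derivatives of the metric. The metrics violating \eqref{eq:H} therefore form an open set. By Section~4, this set contains all metrics that are analytic for a fixed compatible analytic structure, and these are dense. Lemma~\ref{lem:filter} gives the conclusion.
\end{proof}

\begin{remark}
Three questions are not settled here. We do not know whether Theorem~\ref{thm:main} holds for every smooth metric; analyticity is essential to our proof of Lemma~\ref{lem:measure}. Among irreducible simply connected symmetric spaces of compact type, Corollary~\ref{cor:symmetric} leaves undecided $SU(2n)/Sp(n)$ for $n\ge3$ and $E_6/F_4$. Finally, we have not determined the largest possible $\delta_d\in(d,d+1]$ in Theorem~\ref{thm:sphere} for $d\ge4$.
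\end{remark}

\end{document}
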